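\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
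\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{Higher rank jump loci as obstructions to finite models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55N25, 55P62. Secondary 17B56, 20F40.}

\keywords{Representation variety, characteristic variety, resonance variety,
finite model, $1$-formal group, Malcev Lie algebra.}

\begin{abstract}
For a finite complex with a finite model, we prove that the determinant maps each
component through the origin of a cohomology jump locus, of any rank, onto a dense
subset of a subtorus. In rank one this is a theorem of Budur and Wang. In higher rank
it yields new obstructions. We construct cup products with vanishing resonance that
belong to no finitely generated $1$-formal group, although up to any prescribed rank their
degree one jump loci are those of a nilmanifold. For one family of complex cup products
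we determine which of the forms attached to number fields are realized.
We also construct finitely presented groups with vanishing resonance and no finite model.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sec:intro}

Let $X$ be a connected finite CW-complex with fundamental group $\pi$, and let
$\iota\colon \GG\to \GL(V)$ be a representation of a complex linear algebraic group.
The {\em characteristic varieties} of $X$ are the sets
\[
\VV^i_r(X,\iota)=\{\rho\in \Hom(\pi,\GG)\mid \dim H^i(X,{}_{\iota\rho}V)\ge r\}.
\]
A {\em finite model} of $X$ is a connected, finite-dimensional commutative differential
graded algebra (cdga) $A$ with the same minimal model as $X$. Let
$\theta\colon\g\to\gl(V)$ be the tangent map of $\iota$. The model has a variety of flat
connections $\F(A,\g)\subseteq A^1\otimes\g$, which contains the {\em resonance varieties}
\[
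\RR^i_r(A,\theta)=\{\omega\in\F(A,\g)\mid \dim H^i(A\otimes V,d_\omega)\ge r\}.
\]
Dimca and Papadima \cite{DP} showed that the germ of $\VV^i_r(X,\iota)$ at $1$ is isomorphic
to the germ of $\RR^i_r(A,\theta)$ at $0$. Papadima and Paunescu \cite{PP} used this to
compute the depth one germs in rank two for solvmanifolds. There the rank one
resonance is isolated at the origin, and the rank two answer is as simple as it can be.

This method raises two questions. Which spaces have a finite model? And which
finite-dimensional cdgas, in particular which cohomology rings, are models of finite
complexes? In the simply connected case, Sullivan's theory \cite{S} leaves no obstruction.
In general there are obstructions from rank one. Dimca, Papadima and Suciu \cite{DPS}
proved that the resonance variety $\RR^1_1$ of a $1$-formal group is a union of rational linear
subspaces, and deduced that some cohomology rings belong to no formal finite complex.
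Budur and Wang \cite{BW2} proved that, if $X$ has a finite model, then the components
through $1$ of its rank one characteristic varieties are subtori. Papadima and Suciu
\cite{PS2} found a further obstruction, which vanishes in degree one for finitely presented groups.
See \cite{Su} for recent work on the rank one comparison.

When resonance vanishes, none of these results restricts a finitely presented group or its
cup product. We show that restrictions remain, and that one has to go to arbitrarily
high rank to see them. The general result is the following.

\begin{theorem}[Theorem \ref{thm:spaces}]
\label{thm:intro1}
Suppose that $X$ has a finite model, and let $\chi\colon\GG\to\C^\times$ be a character.
If $Y'$ is an irreducible component of $\VV^i_r(X,\iota)$ through $1$, then the Zariski
closure of $\{\chi\rho\mid \rho\in Y'\}$ is a subtorus of $\Hom(\pi,\C^\times)$.
\end{theorem}

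The case $r=0$ is that of the representation variety. The case $\GG=\C^\times$ is the theorem
of Budur and Wang. We follow their idea, which goes back to Simpson \cite{Si}: a set that
is algebraic on both sides of an exponential map must be linear. In higher rank the
comparison map is not an exponential, but it becomes one after applying $\chi$.

To state the applications, write $\m(\pi)$ for the rational Malcev Lie algebra of $\pi$, and
$\widehat\h$ for the lower central series completion of a Lie algebra $\h$. We call a finitely
generated Lie algebra $\h$ over $\Q$ {\em realizable} if $\widehat\h\cong\m(\pi)$ for some finitely generated
group $\pi$. We say that $\h$ has {\em vanishing resonance} if $H^1(\h,\C_\lambda)=0$ for all
non-zero homomorphisms $\lambda\colon\h\to\C$. A quadratic Lie algebra is the holonomy Lie
algebra of a cup product $\bigwedge^2H^1\to H^2$. It is realizable precisely when some finitely
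generated $1$-formal group has a cup product with the same kernel.

Fix $k\ge3$, and let $\fa=\gl_k(\Q)\ltimes\Q^k$ be the Lie algebra of the affine group $\Aff_k$.
Let $B_1$ be a finite-dimensional $\Q$-vector space and $J\subseteq\Sym^2B_1$ any space of
quadrics, with zero set $C\subseteq B_1^*\otimes\C$. Put $B_2=\Sym^2B_1/J$, and consider
\begin{equation}
\label{eq:beta}
\beta\colon \textstyle\bigwedge^2(\fa\otimes B_1)\to\fa\otimes B_2,\qquad
(a\otimes b)\wedge(a'\otimes b')\mapsto [a,a']\otimes bb'.
\end{equation}
Let $\q(J,k)$ be the quadratic Lie algebra with generators $\fa\otimes B_1$ and relations $\ker\beta$.

\begin{theorem}[Propositions \ref{prop:low} and \ref{prop:cone}]
\label{thm:intro2}
Let $\q=\q(J,k)$.
\begin{enumerate}
\item The Lie algebra $\q$ has vanishing resonance. Moreover, there is a nilmanifold whose
cochain model has the same varieties $\F(\,\cdot\,,\g)$ and $\RR^1_r(\,\cdot\,,\theta)$ as the cup
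product of $\q$, whenever $\dim\g<2k-2$.
\item If $\q$ is realizable, then every irreducible component of the cone $C$ is a rational
linear subspace.
\end{enumerate}
\end{theorem}

Thus every non-linear cone cut out by rational quadrics gives a cohomology ring with vanishing
resonance that no formal finite complex has. As $k$ is arbitrary, no bound on the rank
suffices to detect this failure by degree one jump loci.

When $C$ is a union of independent lines, the obstruction is exact. For a finite product $K$ of number
fields, let $\q_K$ be the algebra $\q(J,k)$ with $B_1=K$ and $J=\ker(\Sym^2K\to K)$. Its
complexification depends only on $k$ and $\dim K$.

\begin{theorem}[Theorem \ref{thm:split}]
\label{thm:intro3}
The Lie algebra $\q_K$ is realizable if and only if $K\cong\Q^n$. In that case it is realized by
a finitely presented group.
\end{theorem}

For the first of our two questions, we obtain groups that are arbitrarily close to a $1$-formal
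group and yet have no finite model. Write $\gamma_j$ for the terms of the lower central series.

\begin{theorem}[Theorem \ref{thm:nomodel}]
\label{thm:intro4}
There is a finitely presented $1$-formal group $\Pi$ with vanishing resonance and, for each $N\ge2$,
a finitely presented group $\Pi_N$ such that
\[
\Pi_N/\gamma_{N+1}\cong\Pi/\gamma_{N+1},\qquad \gr(\Pi_N)\otimes\Q\cong\gr(\Pi)\otimes\Q,
\]
while $\Pi_N$ has no $1$-finite $1$-model over $\C$.
\end{theorem}

Finally, in Section \ref{sec:two} we show that for models with non-zero differential the obstruction
already appears in rank two. We do not obtain a characterization of all realizable models:
the condition of Theorem \ref{thm:intro1} is shown to be sufficient only in the family of
Theorem \ref{thm:intro3}.

\section{Linearity in all ranks}
\label{sec:gral}

The transcendence input is the following theorem of Ax \cite[Theorem 3]{Ax}. Let $\Omega\supseteq\C$ be
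a field with derivations $\partial_1,\dots,\partial_d$ whose common field of constants is $\C$. Let
$x_i\in\Omega$ and $z_i\in\Omega^\times$, for $1\le i\le s$, satisfy $\partial_lz_i=z_i\,\partial_lx_i$.
If the $x_i$ are linearly independent over $\Q$ modulo $\C$, then
\begin{equation}
\label{eq:ax}
\trdeg_\C\C(x,z)\ \ge\ s+\operatorname{rank}(\partial_lx_i).
\end{equation}
We apply it to two varieties that share a formal branch.

\begin{lemma}
\label{lem:ax}
Let $Y$ and $Y'$ be pointed irreducible complex affine varieties. Suppose that a complete local
domain $R$ is a quotient of each of their completed local rings by a minimal prime. Let
$x_1,\dots,x_n$ be regular functions on $Y$ vanishing at the base point, and let $z_1,\dots,z_n$
be invertible regular functions on $Y'$ with $z_i=e^{x_i}$ in $R$. Then $x(Y)$ is Zariski dense
in a rational linear subspace $U\subseteq\C^n$, and $z(Y')$ is Zariski dense in the subtorus $\exp U$.
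\end{lemma}

\begin{proof}
The completed local rings of an irreducible variety are equidimensional and flat over it. Hence $Y$, $Y'$
and $R$ have the same dimension $d$, and the function fields $\C(Y)$ and $\C(Y')$ embed in the
fraction field $\Omega$ of $R$. Write $R$ as a finite extension of $\C[[t_1,\dots,t_d]]$. The derivations
$\partial_l=\partial/\partial t_l$ extend to $\Omega$, with field of constants $\C$. They send $R$ into a
finitely generated $R$-submodule of $\Omega$, so they are continuous and obey the chain rule for
power series. Put $\nabla f=(\partial_1f,\dots,\partial_df)$.

Each $t_l$ is a power series in regular functions on $Y$. Therefore the gradients of elements of
$\C(Y)$ span $\Omega^d$ over $\Omega$. The K\"ahler differentials of $\C(Y)$ form a space of
dimension $d$, so $df\mapsto\nabla f$ becomes an isomorphism after extending scalars to $\Omega$.
It follows that the transcendence degree of a family of elements of $\C(Y)$ equals the rank of their
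gradients. The same holds for $\C(Y')$. Since $\nabla z_i=z_i\nabla x_i$, the fields $\C(x)$ and $\C(z)$
have the same transcendence degree $e$, equal to the rank of $(\partial_lx_i)$.

Let $U$ be the smallest rational subspace containing $x(Y)$, and put $s=\dim U$, so that $e\le s$.
The $\Q$-span of the $x_i$ has dimension $s$. It contains no non-zero constant, because the $x_i$
vanish at the base point. By \eqref{eq:ax}, $2e\ge s+e$. Hence $e=s$, and $x(Y)$ is dense in $U$.
Each integral relation $\sum a_ix_i=0$ gives $\prod z_i^{a_i}=1$. So $z(Y')$ lies in $\exp U$, and its
closure has dimension $s$.
\end{proof}

From now on, $\chi$ is a character of $\GG$, with tangent map $d\chi\colon\g\to\C$. We first treat groups.

\begin{prop}
\label{prop:groups}
Let $\pi$ be a finitely generated group whose complex Malcev Lie algebra is isomorphic to $\widehat\h$,
for some finitely generated complex Lie algebra $\h$. Use this isomorphism to identify
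$\Hom(\h,\C)$ with $H^1(\pi,\C)$.
\begin{enumerate}
\item If $Y$ is an irreducible component of $\Hom(\h,\g)$ through $0$, then the closure of
$\{d\chi\circ\varphi\mid\varphi\in Y\}$ is a rational linear subspace of $H^1(\pi,\C)$.
\item If $Y'$ is an irreducible component of $\Hom(\pi,\GG)$ through $1$, then the closure of
$\{\chi\rho\mid\rho\in Y'\}$ is a subtorus of $\Hom(\pi,\C^\times)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lambda$ be an Artinian local $\C$-algebra with maximal ideal $\n$. The kernel of
$\GG(\Lambda)\to\GG(\C)$ is the unipotent group $\exp(\g\otimes\n)$. By the universal property of the
Malcev completion, homomorphisms $\rho\colon\pi\to\exp(\g\otimes\n)$ correspond naturally to Lie
homomorphisms $\varphi\colon\h\to\g\otimes\n$. So the schemes $\Hom(\pi,\GG)$ and $\Hom(\h,\g)$ have the
same completed local ring $\widehat O$ at their base points.

Choose $g_1,\dots,g_n\in\pi$ giving a basis of $\pi_{\rm ab}$ modulo torsion. Let $x_i(\varphi)$ be the value of
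$d\chi\circ\varphi\in H^1(\pi,\C)$ on $g_i$, and put $z_i(\rho)=\chi\rho(g_i)$. Naturality with respect
to $\chi$ gives $z_i=e^{x_i}$ in $\widehat O$. Every minimal prime of $\widehat O$ lies over a component $Y$ and
over a component $Y'$, and all components through the base points arise in this way.
Lemma \ref{lem:ax} now gives both claims.
\end{proof}

In all degrees we use the comparison theorem of \cite{DP}, in the formal version from which
Theorem B of that paper is deduced; see also \cite{BW1} for the jump ideals. Let $A$ be a finite model of $X$,
and choose quasi-isomorphisms from a minimal model $\mathcal M$ to $A$ and to the de Rham algebra
of $X$. For $\Lambda$ as above, the flat connections on $\mathcal M$ with values in $\g\otimes\n$ correspond bijectively
to those on $A$. By monodromy, they also correspond bijectively to the homomorphisms
$\pi\to\exp(\g\otimes\n)$. These bijections are natural in $\Lambda$ and in $\GG$, and for
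$\GG=\C^\times$ the resulting correspondence is the exponential. Corresponding objects have
quasi-isomorphic twisted cochain complexes over $\Lambda$. Hence the completed local rings of
$\RR^i_r(A,\theta)$ at $0$ and of $\VV^i_r(X,\iota)$ at $1$ are identified, compatibly with $\chi$.

\begin{theorem}
\label{thm:spaces}
Let $A$ be a finite model of $X$. Each irreducible component of $\VV^i_r(X,\iota)$ through $1$ is mapped
by $\chi$ onto a dense subset of a subtorus of $\Hom(\pi,\C^\times)$. Each irreducible component of
$\RR^i_r(A,\theta)$ through $0$ is mapped by $d\chi$ onto a dense subset of a rational linear subspace
of $H^1(X,\C)$.
\end{theorem}

\begin{proof}
Define $x_i$ and $z_i$ as in the previous proof, with $d\chi\circ\varphi$ replaced by the cocycle
$({\rm id}\otimes d\chi)\,\omega$. They satisfy $z_i=e^{x_i}$ in the common completed local ring of the
two jump loci. Apply Lemma \ref{lem:ax} to the minimal primes of that ring.
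\end{proof}

In all our applications, $\GG$ is an affine group $\Aff_k=\GL_k\ltimes\C^k$ and $\chi$ is the determinant of
the linear part. An affine representation without a fixed point is a linear representation together with a
cocycle whose class in $H^1$ is non-zero. So we will be working with degree one jump loci of rank $k$.

\section{Cup products with vanishing resonance}
\label{sec:cup}

In this section we prove Theorem \ref{thm:intro2}. We view $(P,v)\in\fa\otimes\C$ as the affine map
$p\mapsto Pp+v$, so that
\[
[(P,v),(P',v')]=([P,P'],\,Pv'-P'v).
\]
If $P$ is invertible, this map has a unique zero, and every element commuting with $(P,v)$ vanishes there too.
We write $I\in\fa$ for the identity matrix, $e_1,\dots,e_k\in\fa$ for the basic translations, and
$\fa'=\fsl_k\ltimes\Q^k$ for the derived algebra. Put $\q=\q(J,k)$.

\begin{prop}
\label{prop:low}
Let $\g$ be a complex Lie algebra with $\dim\g<2k-2$. Then every homomorphism $\q\to\g$ has abelian image.
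The Lie algebra $\q$ has vanishing resonance, and $\q/\q''$ is nilpotent and finite-dimensional.
Furthermore, $\Hom(\q,\g)=\Hom(\q/\q'',\g)$, and $H^1(\q,V)=H^1(\q/\q'',V)$ for each such
homomorphism and each $\g$-module $V$.
\end{prop}

\begin{proof}
We work over $\C$. The image of $\beta$ is $\fa'\otimes B_2$. So a homomorphism $\varphi\colon\q\to\g$ determines a
linear map $\psi\colon\fa'\otimes B_2\to\g$ with
$[\varphi(a\otimes b),\varphi(a'\otimes b')]=\psi([a,a']\otimes bb')$. Suppose that $\psi\ne0$. Squares span $B_2$,
so there are $\ell\in\g^*$ and $b\in B_1$ for which the functional $f=\ell\,\psi(\,\cdot\otimes b^2)$ on $\fa'$ is non-zero.
The skew form $f([a,a'])=\ell([\varphi(a\otimes b),\varphi(a'\otimes b)])$ on $\fa$ is pulled back from $\g$. Hence
its rank is at most $\dim\g$.

If $f$ is non-zero on $\C^k$, this form pairs the isotropic subspace $\C^k$ with $\gl_k$ with rank $k$, so its rank
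is at least $2k$. Otherwise $f$ is non-zero on $\fsl_k$. The rank is then the dimension of a non-zero coadjoint orbit
of $\SL_k$, which is at least $2k-2$. In both cases we have a contradiction. So $\psi=0$, and the image of $\varphi$ is abelian.

A non-zero class in $H^1(\q,\C_\lambda)$, with $\lambda\neq0$, would give a homomorphism onto the non-abelian Lie algebra of
dimension $2$. Since $2<2k-2$, resonance vanishes. Away from the origin, the support of the finitely generated graded module $\q'/\q''$
is the resonance variety \cite{PS1}. Therefore $\q/\q''$ is finite-dimensional, and it is nilpotent because it is positively graded.
Finally, if $\q$ acts on $V$ through its abelianization, then a cocycle $\q\to V$ defines a homomorphism to a
metabelian Lie algebra, and so factors through $\q/\q''$.
\end{proof}

Flat connections on the cup product of $\q$ are homomorphisms from $\q$, and the twisted cohomology in degree one is
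$H^1(\q,V)$. The same is true for the cochain algebra of $\q/\q''$; see \cite{MPPS}. That algebra is a model of a
nilmanifold, so Theorem \ref{thm:intro2}(1) follows. In rank $k$ the cone $C$ becomes visible.

\begin{prop}
\label{prop:cone}
For $\varphi\in\Hom(\q,\fa\otimes\C)$, define $\xi_\varphi\in B_1^*\otimes\C$ by
$\xi_\varphi(b)=\frac1k\tr\varphi(I\otimes b)$, where $\tr$ is the trace of the linear part. For each irreducible
component $C_0\ne\{0\}$ of $C$, there is an irreducible component $Y\ni0$ of $\Hom(\q,\fa\otimes\C)$ such that $C_0$ is the
closure of $\{\xi_\varphi\mid\varphi\in Y\}$. If $\q$ is realizable, then $C_0$ is a rational linear subspace.
\end{prop}

\begin{proof}
For $z\in C$, the formula $\varphi_z(a\otimes b)=b(z)\,a$ defines a homomorphism, and $\xi_{\varphi_z}=z$. The
$\varphi_z$ with $z\in C_0$ form an irreducible family containing $0$. Let $Y$ be a component containing this family.
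Choose $b_0\in B_1$ that does not vanish identically on $C_0$. Let $Y^\circ\subseteq Y$ be the Zariski open subset on which
\begin{itemize}
\item the linear parts of $\varphi(\fsl_k\otimes b_0)$ generate the full matrix algebra;
\item the linear part of $\varphi(I\otimes b_0)$ is invertible;
\item $\varphi(e_1\otimes b_0)$ does not vanish at the zero of $\varphi(I\otimes b_0)$.
\end{itemize}
It contains $\varphi_z$ whenever $z\in C_0$ and $b_0(z)\ne0$, so it is dense in $Y$.

Take $\varphi\in Y^\circ$, write $\xi=\xi_\varphi$, and move the origin of $\C^k$ to the zero of $\varphi(I\otimes b_0)$.
In $\q$, the element $I\otimes b$ commutes with $\gl_k\otimes b_0$. By Schur's lemma, $\varphi(I\otimes b)=(\xi(b)I,0)$ for all $b$.
Let $v(b)$ be the value of $\varphi(e_1\otimes b)$ at the origin. Then
\[
[\varphi(I\otimes b),\varphi(e_1\otimes b')]=(0,\ \xi(b)\,v(b')).
\]
By the relations of $\q$, this is a linear function of $bb'\in B_2$. In particular it is symmetric in $b$ and $b'$,
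whence $v(b')=\xi(b')\,v(b_0)/\xi(b_0)$. Since $v(b_0)\ne0$, the product $\xi(b)\xi(b')$ is a linear function of $bb'\in B_2$.
This says that $\xi\in C$.

The closure of $\{\xi_\varphi\mid \varphi\in Y\}$ is thus an irreducible subset of $C$ containing $C_0$, so it equals $C_0$.
Now suppose that $\widehat\q\cong\m(\pi)$. This isomorphism is defined over $\Q$, and $\xi_\varphi$ is obtained from
$\tr\circ\varphi\in\Hom(\q,\C)$ by a rational linear projection. The last claim follows from Proposition \ref{prop:groups}(1).
\end{proof}

\section{Groups}
\label{sec:groups}

We now construct a group realizing $\q_\Q$, the quadratic Lie algebra with generators $\fa$ and relations
$\ker(\bigwedge^2\fa\to\fa)$. A modification of this group will prove Theorem \ref{thm:intro4}. The first step is to identify $\q_\Q$.

\begin{lemma}
\label{lem:loop}
The map $a\mapsto\tau a$ induces an isomorphism from $\q_\Q$ onto the subalgebra $L=\tau\fa\oplus\tau^2\fa'[\tau]$ of $\fa[\tau]$.
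\end{lemma}

\begin{proof}
The map is onto, since $\fa'$ is perfect. It remains to bound the dimensions of the graded pieces of $\q_\Q$.
For $k\ge3$, the theorem of Garland and Lepowsky \cite{GL} shows that $H_2(\tau\fsl_k[\tau])$ is concentrated in degree $2$.
So $\tau\fsl_k[\tau]$ is quadratic, and it maps onto the subalgebra of $\q_\Q$ generated by $\fsl_k$.

Let $T=\ad I$, acting on $\q_\Q$. For generators $g\in\fsl_k$ and $u\in\Q^k$ we have $Tg=0$ and $[g,u]=T(gu)$.
Hence $[g,T^iu]=T^{i+1}(gu)$, and the elements $T^iu$ generate an ideal as a Lie algebra. We claim that they commute.
This holds for $i=j=0$ by the relations. Assume that $[T^iu,T^ju']=0$ for all $u,u'$, and put $c(u,u')=[T^{i+1}u,T^ju']$.
Applying $T$ and $\ad g$ to the assumed identity gives
\[
[T^iu,T^{j+1}u']=-c(u,u'),\qquad c(gu,u')=c(u,gu').
\]
Using the second formula twice gives $c([g,h]u,u')=-c(u,[g,h]u')$, and using it once gives the same equality with the
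opposite sign. So $c([g,h]u,u')=0$. The vectors $[g,h]u$ span $\Q^k$, hence $c=0$, and the claim follows by induction.
Consequently each graded piece of $\q_\Q$ of degree at least $2$ has dimension at most $\dim\fa'$.
\end{proof}

Next we describe $\fsl_k$ by finitely many matrices of rank one, in the spirit of van der Kallen's presentation of Steinberg
groups \cite{vdK}. Let $\NN$ be the set of pairs $(v,w)$ of non-zero vectors in $\{0,\pm1\}^k$ with $v\cdot w=0$. Let $W$ be the
$\Q$-vector space spanned by symbols $\langle v,w\rangle$, for $(v,w)\in\NN$, subject to the following relations. For fixed $v$,
the symbols satisfy all linear relations that hold among the vectors $w$, and likewise with the roles of $v$ and $w$ exchanged.

\begin{lemma}
\label{lem:symbols}
\begin{enumerate}
\item The map $\langle v,w\rangle\mapsto vw^{T}$ is an isomorphism $W\to\fsl_k$.
\item The kernel of the bracket $\bigwedge^2\fsl_k\to\fsl_k$ is spanned by the elements $vw^T\wedge v'w'^T$, where
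$(v,w)$ and $(v',w')$ lie in $\NN$, and $v=v'$ or $w=w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map is clearly onto. It suffices to show that $W$ has dimension at most $k-1$ modulo the span of the $\langle e_i,e_j\rangle$, $i\ne j$.
We work in this quotient, where every symbol whose two entries have disjoint supports vanishes.
For $i\neq j$ put $h^{\pm}_{ij}=\langle e_i\pm e_j,\,e_i\mp e_j\rangle$, so that $h^\pm_{ji}=-h^\pm_{ij}$.

The hyperplane $v^\perp$ is spanned by the $e_i$ with $v_i=0$ and the $v_ie_i-v_je_j$ with $v_iv_j\ne0$.
Splitting off the other coordinates of $v$, we find $\langle v,v_ie_i-v_je_j\rangle=h^{v_iv_j}_{ij}$.
So the $h^\pm_{ij}$ span. Taking $v=e_i+e_j\pm e_l$ gives
\[
h^+_{ij}+h^\pm_{jl}+h^\pm_{li}=0
\]
for distinct $i,j,l$. The relations with the upper sign show that the $h^+_{ij}$ span a space of dimension at most $k-1$.
Subtracting the two relations, we see that $f_{ij}=h^-_{ij}-h^+_{ij}$ satisfies $f_{jl}=f_{il}$. Then
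\[
f_{ij}=f_{lj}=-f_{jl}=-f_{il}=f_{li}=f_{ji}=-f_{ij},
\]
so $f_{ij}=0$.

(2) The listed elements lie in the kernel. Let $\lambda$ be a linear functional on $\bigwedge^2\gl_k$ that kills them.
For $v\in\Q^k$, define a skew form by $\omega_v(w,w')=\lambda(vw^T\wedge vw'^T)$. It vanishes on $v^\perp$ exactly when
$v\wedge\omega_v=0$. This holds for $v\in\{0,\pm1\}^k$, since $v^\perp$ is then spanned by vectors in $\{0,\pm1\}^k$.
The coefficients of $v\wedge\omega_v$ are homogeneous cubics in $v$. A homogeneous cubic that vanishes on $\{0,\pm1\}^k$ is zero:
evaluation at $e_i$ shows that it has no term $v_i^3$, and then it has degree at most $2$ in each variable.
So $\omega_v$ vanishes on $v^\perp$ for all $v$. The same argument applies with $v$ and $w$ exchanged.

Thus the listed elements span the same subspace as all the analogous elements with rational entries, and this subspace is
$\SL_k$-invariant. The kernel of the bracket is the sum of two irreducible modules, with highest weight vectors
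$E_{1k}\wedge E_{1,k-1}$ and $E_{1k}\wedge E_{2k}$. Both vectors are in our list.
\end{proof}

Write $(g,h)=ghg^{-1}h^{-1}$. Let $\pi_k$ be the group with generators $x$, $u_1,\dots,u_k$, and $s(v,w)$ for $(v,w)\in\NN$,
subject to the following relations.
\begin{itemize}
\item[(R1)] For fixed $v$, the $s(v,w)$ commute with each other and satisfy all integral linear relations that hold among the
vectors $w$. The same is required with $v$ and $w$ exchanged.
\item[(R2)] The generator $x$ commutes with every $s(v,w)$, and the $u_i$ commute with each other.
\item[(R3)] $(s(v,w),u_i)=\prod_j(x,u_j)^{w_iv_j}$.
\end{itemize}
Finitely many relations suffice in (R1), so $\pi_k$ is finitely presented. For $t\ne-1$, there is a representation
$\rho_t\colon\pi_k\to\Aff_k$ given by
\begin{equation}
\label{eq:rho}
s(v,w)\mapsto I+t\,vw^T,\qquad x\mapsto(1+t)I,\qquad u_i\mapsto\text{translation by }te_i.
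\end{equation}
Indeed, (R1) and (R2) are clear, and both sides of (R3) map to the translation by $t^2w_iv$.

\begin{theorem}
\label{thm:split}
The group $\pi_k$ is $1$-formal, and $\m(\pi_k)\cong\widehat{\q}_\Q$. For a finite product $K$ of number fields, $\q_K$ is realizable
if and only if $K\cong\Q^n$. In that case it is realized by $\pi_k^{\,n}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:symbols}(1), $H_1(\pi_k,\Q)=\fa$, where $s(v,w)$, $x$ and $u_i$ correspond to $vw^T$, $I$ and $e_i$.
The kernel of the bracket of $\fa$ is spanned by the kernel for $\fsl_k$, by $I\wedge\fsl_k$ and $\bigwedge^2\Q^k$, and by
the elements $g\wedge u-I\wedge gu$ with $g\in\fsl_k$, $u\in\Q^k$. By Lemma \ref{lem:symbols}(2) and (R1)--(R3), all of these vanish in
$\gr(\pi_k)\otimes\Q$. So we have a surjection $\q_\Q\to\gr(\pi_k)\otimes\Q$.

Now substitute $t=e^\tau-1$ in \eqref{eq:rho}, where $\tau$ is a formal variable. The logarithms of the images of the generators are
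$t\,vw^T$, $\tau I$ and $te_i$. They lie in $\widehat L=\tau\fa\oplus\tau^2\fa'[[\tau]]$, so we obtain a filtered homomorphism
$\m(\pi_k)\to\widehat L$. The composite
\[
\q_\Q\to\gr(\pi_k)\otimes\Q\to L
\]
is the isomorphism of Lemma \ref{lem:loop}. Hence both arrows are isomorphisms, and so is $\m(\pi_k)\to\widehat L$.
As $L$ is quadratic, $\pi_k$ is $1$-formal.

If $K=\Q^n$, then $\q_K$ is the direct product of $n$ copies of $\q_\Q$, and $\pi_k^{\,n}$ realizes it. For general $K$, the cone $C$
consists of the linear maps $\xi\colon K\to\C$ with $\xi(b)\xi(b')=\xi(1)\xi(bb')$. It is the union of the lines spanned by the
algebra homomorphisms $K\to\C$. These lines are all rational only if $K\cong\Q^n$. So the converse follows from Proposition \ref{prop:cone}.
\end{proof}

For example, $\q_{\Q\times\Q}$ and $\q_{\Q(\sqrt2)}$ have vanishing resonance and become isomorphic over the reals.
The first is realizable and the second is not.

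We turn to Theorem \ref{thm:intro4}. Put $\Pi=\pi_k\times\Z$. For $N\ge2$, let $\Pi_N$ be obtained from $\pi_k$ by adding a generator $y$
that commutes with $x$ and with all the $s(v,w)$, and that satisfies
\begin{equation}
\label{eq:y}
(y,u_i)=(x,(x,\dots,(x,u_i)\dots)),\qquad 1\le i\le k,
\end{equation}
where $x$ occurs $N$ times. The representations $\rho_t$ extend to $\Pi_N$ by $y\mapsto(1+t^N)I$, provided $t^N\neq-1$.
Indeed, both sides of \eqref{eq:y} map to the translation by $t^{N+1}e_i$.

\begin{theorem}
\label{thm:nomodel}
The group $\Pi$ is $1$-formal and has vanishing resonance. We have $\Pi_N/\gamma_{N+1}\cong\Pi/\gamma_{N+1}$ and
$\gr(\Pi_N)\otimes\Q\cong\gr(\Pi)\otimes\Q$. The complex Malcev Lie algebra of $\Pi_N$ is not the completion of a finitely generated
Lie algebra. In particular, $\Pi_N$ has no $1$-finite $1$-model over $\C$.
\end{theorem}

\begin{proof}
The Malcev Lie algebra of $\Pi$ is the completion of the quadratic Lie algebra $\q_\Q\times\Q$. By Proposition \ref{prop:low},
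this algebra has no non-abelian quotient of dimension $2$ over $\C$, so its resonance vanishes.

Modulo $\gamma_{N+1}$, relation \eqref{eq:y} says that $y$ commutes with $u_i$. This proves the first isomorphism, and
gives a surjection $\q_\Q\times\Q\to\gr(\Pi_N)\otimes\Q$. The formal representation $\rho_t$ and the exponent sum of $y$ together
define a homomorphism from $\gr(\Pi_N)\otimes\Q$ to $\fa[\tau]\times\Q$. The composite sends $\q_\Q\times\Q$ isomorphically onto $L\times\Q$,
which proves the second isomorphism.

Let $Y'$ be an irreducible component of $\Hom(\Pi_N,\Aff_k)$ containing the curve $\{\rho_t\}$. It contains $\rho_0=1$.
Consider the open subset of $Y'$ on which the linear parts of the $\rho(s(v,w))$ generate the matrix algebra, the linear part of $\rho(x)$ has
no eigenvalue $1$, and $\rho(u_1)$ moves the fixed point of $\rho(x)$. This subset contains $\rho_t$ for general $t$, so it is dense.

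For $\rho$ in this subset, take the fixed point of $\rho(x)$ as origin. By Schur's lemma, and because $y$ commutes with $x$, we have
$\rho(x)=\xi I$ and $\rho(y)=\eta I$ for some scalars $\xi$ and $\eta$. Let $v\ne0$ be the image of the origin under $\rho(u_1)$.
Then $\rho((x,u_1))$ is the translation by $(\xi-1)v$, and \eqref{eq:y} becomes $(\eta-1)v=(\xi-1)^Nv$.
So the closure of the image of $Y'$ under $\rho\mapsto(\det\rho(x),\det\rho(y))$ is the curve parametrized by
\[
\xi\mapsto\bigl(\xi^k,\ (1+(\xi-1)^N)^k\bigr).
\]
For $N\ge2$ the polynomial $1+(\xi-1)^N$ has a non-zero root. Hence no non-trivial monomial is constant on this curve, and the curve is not
a subtorus of $(\C^\times)^2$. By Proposition \ref{prop:groups}(2), the Malcev Lie algebra of $\Pi_N$ is not the completion of a finitely
generated Lie algebra.

The last claim follows from the result of Papadima and Suciu \cite{PS2} that the Malcev Lie algebra of a group with a
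$1$-finite $1$-model $A$ is the completion of the holonomy Lie algebra of $A$, which is finitely presented.
\end{proof}

\begin{remark}
The groups $\Pi_N$ have the same cup product kernel as $\Pi$. By Libgober's tangent cone inclusion \cite{L}, the trivial character
is an isolated point of their rank one characteristic varieties $\VV^1_1$. So they pass the degree one tests of \cite{DPS} and \cite{BW2}.
Being finitely presented, they also pass the test of \cite{PS2}.
\end{remark}

\section{Rank two}
\label{sec:two}

For a cdga with zero differential, the flatness of $\sum\eta_i\otimes g_i$, where $g_1,g_2,g_3$ is a basis of $\fsl_2$, means that
$\eta_i\eta_j=0$ for all $i,j$. If resonance vanishes, the $\eta_i$ are proportional. This is why Section \ref{sec:cup} needed $k\ge3$.
Once the differential is non-zero, rank two suffices.

Let $\h$ be the graded Lie algebra over $\Q$ with generators $a,b,x,y,u$ and relations
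\begin{gather}
[x,y]=[x,a]=[x,b]=[y,a]=[y,b]=0,\qquad \ad_a^3b=\ad_b^3a=0,\label{eq:h1}\\
\ad_u^2a=\ad_u^2b=\ad_u^2x=\ad_u^2y=0,\label{eq:h2}\\
[a,u]=\ad_b^2u=0,\qquad [a,[b,u]]=\ad_x^2u,\qquad \ad_y^2u=2\ad_x^2u.\label{eq:h3}
\end{gather}

\begin{theorem}
\label{thm:two}
The Lie algebra $\h$ has vanishing resonance and is not realizable. The obstruction is a component of
$\Hom(\h,\gl_2\ltimes\C^2)$.
\end{theorem}

\begin{proof}
Let $\lambda\colon\h\to\C$ be non-zero. To see that $H^1(\h,\C_\lambda)=0$, we must show that, under any homomorphism from $\h$ to the
affine Lie algebra of the line with linear part $\lambda$, the generators have a common zero. In that algebra,
$\ad_g^jg'=\lambda(g)^{j-1}[g,g']$.

If $\lambda(u)\neq0$, then \eqref{eq:h2} shows that all generators commute with $u$, so they vanish at its zero. Suppose that $\lambda(u)=0$.
Then $\lambda$ is non-zero on one of $a,b,x,y$, and by \eqref{eq:h1} that generator commutes with the other three. So these four have a common zero.
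If $u$ were a non-zero translation, \eqref{eq:h3} would give
\[
\lambda(a)=\lambda(b)^2=0,\qquad \lambda(x)^2=\lambda(a)\lambda(b),\qquad \lambda(y)^2=2\lambda(x)^2,
\]
that is, $\lambda=0$. So $u$ maps to zero, and resonance vanishes.

For $t\in\C$, the assignments
\[
a\mapsto tE_{12},\quad b\mapsto tE_{21},\quad x\mapsto tI,\quad y\mapsto\sqrt2\,tI,\quad u\mapsto te_1
\]
define a homomorphism $\varphi_t\colon\h\to\gl_2\ltimes\C^2$. Let $Y$ be an irreducible component containing all the $\varphi_t$.
On a dense open subset of $Y$, the linear parts of $\varphi(a)$ and $\varphi(b)$ generate the matrix algebra, the linear part of
$\varphi(x)$ is invertible, and $\varphi(u)$ takes a value $v\ne0$ at the zero of $\varphi(x)$. With this zero as origin,
\eqref{eq:h1} gives $\varphi(x)=(\xi I,0)$ and $\varphi(y)=(\eta I,0)$. The last relation in \eqref{eq:h3} then reads $\eta^2v=2\xi^2v$.
Hence the image of $Y$ under $\varphi\mapsto(\tr\varphi(x),\tr\varphi(y))$ is the line of slope $\sqrt2$. This line is not rational,
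so Proposition \ref{prop:groups}(1) shows that $\h$ is not realizable.
\end{proof}

By adding generators for the iterated brackets, we may present $\h$ by finitely many relations that are linear plus quadratic.
The duals of the spaces of generators and relations then form a finite-dimensional cdga $A=\Q\oplus A^1\oplus A^2$ with holonomy
Lie algebra $\h$. Its rank one resonance variety $\RR^1_1(A)$ is $\{0\}$. By Theorem \ref{thm:two} and \cite{PS2},
$A$ is not a rational model of any finite complex.

\begin{thebibliography}{00}

\bibitem{Ax} J.~Ax, {\em On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.

\bibitem{BW1} N.~Budur, B.~Wang, {\em Cohomology jump loci of differential graded Lie algebras},
Compos. Math. \textbf{151} (2015), 1499--1528.

\bibitem{BW2} N.~Budur, B.~Wang, {\em Cohomology jump loci of quasi-compact K\"ahler manifolds},
arXiv:1702.02186.

\bibitem{DP} A.~Dimca, S.~Papadima, {\em Non-abelian cohomology jump loci from an analytic viewpoint},
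Commun. Contemp. Math. \textbf{16} (2014), 1350025.

\bibitem{DPS} A.~Dimca, S.~Papadima, A.~I.~Suciu, {\em Topology and geometry of cohomology jump loci},
Duke Math. J. \textbf{148} (2009), 405--457.

\bibitem{GL} H.~Garland, J.~Lepowsky, {\em Lie algebra homology and the Macdonald--Kac formulas},
Invent. Math. \textbf{34} (1976), 37--76.

\bibitem{vdK} W.~van der Kallen, {\em Another presentation for Steinberg groups},
Indag. Math. \textbf{39} (1977), 304--312.

\bibitem{L} A.~Libgober, {\em First order deformations for rank one local systems with a non-vanishing cohomology},
Topology Appl. \textbf{118} (2002), 159--168.

\bibitem{MPPS} A.~M\u{a}cinic, S.~Papadima, R.~Popescu, A.~Suciu,
{\em Flat connections and resonance varieties: from rank one to higher ranks},
Trans. Amer. Math. Soc. \textbf{369} (2017), 1309--1343.

\bibitem{PP} S.~Papadima, L.~Paunescu, {\em Rank two jump loci for solvmanifolds and Lie algebras},
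J. Math. Soc. Japan \textbf{70} (2018), 695--709.

\bibitem{PS1} S.~Papadima, A.~Suciu, {\em Vanishing resonance and representations of Lie algebras},
J. Reine Angew. Math. \textbf{706} (2015), 83--101.

\bibitem{PS2} S.~Papadima, A.~Suciu, {\em Infinitesimal finiteness obstructions},
J. London Math. Soc. \textbf{99} (2019), 173--193.

\bibitem{Si} C.~Simpson, {\em Subspaces of moduli spaces of rank one local systems},
Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993), 361--401.

\bibitem{Su} A.~I.~Suciu, {\em Koszul modules, holonomy Lie algebras, and resonance of groups and CDGAs},
arXiv:2604.24986.

\bibitem{S} D.~Sullivan, {\em Infinitesimal computations in topology},
Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{47} (1977), 269--331.

\end{thebibliography}
\end{document}
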